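# Optimal Design Sensitivity Under Structured Confounding in Observational Studies with Many Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden confounder that affects every outcome of a study can explain much more than several confounders that each affect a few. We determine how much more. In our framework, independent sources of confounding each reach a specified set of outcomes. Their joint effect on treatment obeys Rosenbaum's Γ bound, with Γ = ∞ allowed, and the outcomes may be arbitrarily dependent. For every such structure, robustness is governed by one norm of the effect vector, computed by a semidefinite program. When effects are small and spread over many outcomes, we find the optimal design sensitivity exactly. A test that is valid in finite samples attains it, and against Gaussian alternatives no test exceeds it with a subexponential sample size. For example, suppose half the population is treated and $K$ outcomes have common correlation $\rho>0$ and standardized effect $\tau_0$. Confounders of unlimited strength that each reach at most $r\ll K$ outcomes can be refuted above the threshold $K\tau_0^2=(8/\pi)\,r(1-\rho)$, and cannot be refuted below it.

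## 1 Introduction

Matching balances only the covariates that were recorded, so a matched observational study is usually accompanied by a sensitivity analysis. In the framework of Rosenbaum (2002), a parameter Γ bounds the ratio of treatment odds between subjects who look alike. The design sensitivity is the largest Γ that a test withstands in large samples (Rosenbaum, 2004). Methods for several outcomes include the minimax method (Fogarty and Small, 2016), Scheffé projections (Rosenbaum, 2016), cross-screening (Zhao et al., 2018), the chi-bar test (Cohen et al., 2020) and sample splitting (Bekerman et al., 2026). All of them let one hidden variable bias every outcome at once.

Frazier, Heng and Zhou (2026) asked how robustness depends on the way confounding is distributed across outcomes. In their Type-I framework each outcome has its own confounder. In their Type-II framework one confounder acts with outcome-specific strengths. Their results leave two gaps. In their worst case the Type-I confounders all coincide, so the two frameworks have the same design sensitivity boundary once the treatment parameters are multiplied together (their Theorem 4). Whether a confounder is shared therefore plays no role. In addition, their boundaries describe particular linear statistics. The underlying question remains: *given which confounders can reach which outcomes, how much confounding can the best test withstand?*

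We answer this question when distinct confounders are independent, as they are in the causal diagram that Frazier et al. draw for Type I. Our contributions are threefold.

First, we bound the bias that any given structure can create. The bound is the product of a constant that depends on confounding strength and a norm that depends on structure. It is sharp up to a factor free of the structure and the dimension, and asymptotically exact for contrasts spread over many outcomes.

Second, we construct tests that are valid in finite samples, simultaneously over all structures and all Γ. One of them gives a distribution-free lower confidence limit for the number of outcomes that some single confounder would have to reach.

Third, we obtain the optimal design sensitivity over all tests (Theorem 5, our main result). The converse constructs a structured confounding mechanism whose entire observable distribution is exponentially close to that of a genuine Gaussian effect. As a consequence, the same study can be sensitive to an arbitrarily weak shared confounder and insensitive to unshared confounders of unlimited strength.

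Section 2 gives notation and background, and Section 3 introduces the framework. Section 4 establishes validity and Section 5 optimality. Section 6 gives numerical values and Section 7 concludes. All proofs are in the supplementary materials.

## 2 Notation and Background

### 2.1 Matched Observational Studies with Multiple Outcomes

A subject has measured covariates $X$, hidden covariates $U$, a binary treatment $Z$, and potential outcomes $r_T,r_C\in\mathbb R^K$. We observe $R=Zr_T+(1-Z)r_C$ and test $\mathbf H_0:r_T=r_C$. The propensity score given the measured covariates is $p(x)=P(Z=1\mid X=x)\in(0,1)$.

There are $I$ pairs, matched exactly at $x_1,\dots,x_I$, and we condition on these values. Pair $i$ has a treated response $R_{i1}$ and a control response $R_{i0}$. The $2I$ responses are independent, and $R_{iz}$ has the law of $R$ given $X=x_i,Z=z$. This holds when subjects are sampled independently and matching uses only $(X,Z)$. Write $p_i=p(x_i)$.

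In statements about one value of $X$, we omit the conditioning. Throughout, $G$ is standard normal, $\phi$ and $\Phi$ are its density and distribution function, and $\preceq$ is the positive semidefinite order.

### 2.2 The Γ Sensitivity Framework

Let $e(u)=P(Z=1\mid U=u)$. The population form of Rosenbaum's model (see Yadlowsky et al., 2022) requires

$$
Z\perp r_C\mid U,\qquad e(u)\{1-e(u')\}\le\Gamma\,e(u')\{1-e(u)\}\quad\text{for all }u,u'. \tag{1}
$$

For $\Gamma=\infty$ the inequality is dropped. Put $h=\{e(U)-p\}/\{p(1-p)\}$. Given $Z=z$, the law of $(U,r_C)$ has density $1+(z-p)h$ relative to its population law. The bias of the treated-minus-control comparison is therefore

$$
b:=E(r_C\mid Z=1)-E(r_C\mid Z=0)=E(hg),\qquad g:=E(r_C\mid U)-E(r_C). \tag{2}
$$

For a centered variable $W$, let $\mathcal B_{\Gamma,p}(W)$ be the supremum of $E(hW)$ over all joint laws of $(e,W)$ in which $e$ has mean $p$ and satisfies the inequality in (1). Two constants measure confounding strength:

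$$
C(\Gamma,p)=\mathcal B_{\Gamma,p}(G),\qquad \bar C(\Gamma,p)=\sup\,(Eh^2)^{1/2}.
$$

Lemma S1 evaluates them. In particular,

$$
C(\Gamma,\tfrac12)=\sqrt{8/\pi}\,\tanh\tfrac{\log\Gamma}{4},\qquad \bar C(\Gamma,\tfrac12)=2\tanh\tfrac{\log\Gamma}{4},\qquad C(\infty,p)=\frac{\phi\{\Phi^{-1}(p)\}}{p(1-p)}. \tag{3}
$$

### 2.3 Existing Results on Latent Structure

Kela et al. (2020) showed that independent latent causes force a covariance matrix to split into positive semidefinite pieces with prescribed supports, and that Gaussian variables realize every such splitting. We use both facts. Theorem 1(a) combines the first with the Cauchy–Schwarz argument behind omitted-variable bounds (Cinelli and Hazlett, 2020). Zheng et al. (2024) give bounds of that type for factor-structured outcomes, and Zhou et al. (2024) identify effects from outcomes that share a confounder.

The idea that independent variables cannot all be informative about one variable appears in Steudel and Ay (2015) and He et al. (2022). A related idea underlies the overlap bounds of D'Amour et al. (2021). Lin et al. (2026) treat hidden confounders in matched sets as random, with one outcome. None of these works determines a design sensitivity over all tests under structured confounding.

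## 3 Structure-Aware Sensitivity Analysis

A *confounding structure* $\mathcal S$ consists of sets $O_1,\dots,O_L$ that cover $\{1,\dots,K\}$, together with numbers $\eta_1,\dots,\eta_K\in(0,1]$. Source $\ell$ can reach the outcomes in $O_\ell$. The sources that can reach outcome $k$ form the set $S_k=\{\ell:k\in O_\ell\}$.

**Assumption 1 (Structured confounding).** Given $X$:

1. $U=(U_1,\dots,U_L)$ has independent components, with values in standard Borel spaces.
2. Condition (1) holds.
3. $E(r_{Ck}\mid U)$ depends only on $U_{S_k}$, and its variance is at most $\eta_k\operatorname{Var}(r_{Ck})<\infty$.

We call a model *structural* if, in addition, $r_{Ck}=f_k(X,U_{S_k},\varepsilon)$ for a noise variable $\varepsilon$ that is independent of $(U,Z)$ given $X$.

Sources may interact in any way, and the noise may be shared by all outcomes. Hidden variables that are dependent given $X$ must be merged into one source. Type-I heterogeneity corresponds to $O_k=\{k\}$. The analogue of Type II is a single source with unequal $\eta_k$, and taking $\eta_k=1$ leaves the strength of the outcome association unrestricted. Compared with Frazier et al. (2026), we add independence of the sources. We drop their log-linear models and their assumption that outcome differences are conditionally independent.

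For a positive semidefinite matrix $\Sigma$, define

$$
\mathcal D(\Sigma)=\Big\{D=\sum_\ell D_\ell:\ D_\ell\succeq0\text{ supported on }O_\ell\times O_\ell,\ \ D\preceq\Sigma,\ \ D_{kk}\le\eta_k\Sigma_{kk}\text{ for all }k\Big\},
$$

$$
\sigma^2(\kappa,\Sigma)=\max_{D\in\mathcal D(\Sigma)}\kappa^TD\kappa,\qquad
\|\tau\|_{\mathcal S,\Sigma}^2=\min\{s\ge0:\tau\tau^T\preceq sD\text{ for some }D\in\mathcal D(\Sigma)\}.
$$

Both are semidefinite programs. For $\Sigma\succ0$, the functions $\sigma(\cdot,\Sigma)$ and $\|\cdot\|_{\mathcal S,\Sigma}$ are dual norms (Lemma S2). With one shared source and all $\eta_k=1$, the latter is the Mahalanobis norm.

Call $y\in[0,\infty)^K$ a *packing* if $\sum_{k\in O_\ell}y_k\le1$ for every $\ell$. We measure how concentrated a contrast $\kappa$ is by

$$
\omega(\kappa)=\inf_{\text{packings }y>0}\Big(\sum_k\kappa_k^2/y_k\Big)^{1/4}\Big(\sum_k\kappa_k^4/y_k^3\Big)^{1/8}.
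$$

If each source reaches at most $r$ outcomes, the packing $y_k=1/r$ gives $\omega(\mathbf 1)\le\sqrt{Kr}\,(r/K)^{1/8}$.

**Theorem 1 (Sharp Bias Bound).** *Suppose Assumption 1 holds, and let $\Sigma=\operatorname{Cov}(r_C)$. For every $\kappa\in\mathbb R^K$:*

*(a) $\kappa^Tb\le\bar C(\Gamma,p)\,\sigma(\kappa,\Sigma)$.*

*(b) If $\|r_{Ck}-Er_{Ck}\|_4\le\nu$ for all $k$, then*
$$
\kappa^Tb\le C(\Gamma,p)\,\sigma(\kappa,\Sigma)+2.2\,\bar C(\Gamma,p)\,\nu\,\omega(\kappa).
$$

*(c) Conversely, for every $\Sigma\succ0$, each $b$ with $\|b\|_{\mathcal S,\Sigma}\le C(\Gamma,p)$ is the bias of a structural model with $r_C\sim N(0,\Sigma)$.*

The attainable biases thus lie between two balls of the same norm. At $p=1/2$ their radii differ by the factor $\sqrt{\pi/2}\approx1.25$. In directions where $\omega$ is negligible relative to $\sigma$, the inner ball is exact.

If the correlations among outcomes are left unspecified, the norm reduces to a linear program. Define the fractional covering number

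$$
\mathcal N(\beta)=\min\Big\{\sum_\ell x_\ell:\ x\ge0,\ \sum_{\ell\in S_k}x_\ell\ge\beta_k^2\text{ for all }k\Big\}=\max_{\text{packings }y}\sum_ky_k\beta_k^2 .
$$

**Corollary 1 (Structural Cornfield Condition).** *Let $\Gamma>1$ and $\beta_k=b_k/(\eta_k\Sigma_{kk})^{1/2}$. Under Assumption 1, $\mathcal N(\beta)\le\bar C^2$. If also $\|r_{Ck}-Er_{Ck}\|_4\le\nu(\eta_k\Sigma_{kk})^{1/2}$ for all $k$, then*
$$
\mathcal N(\beta)^{1/2}\le C+2.2\,\bar C\,\nu^{1/2}\big(\max_k|\beta_k|/C\big)^{1/4}.
$$
*Every $\beta$ with $\mathcal N(\beta)\le C^2$ is attained by some structural model with Gaussian outcomes.*

For small standardized associations, $\mathcal N(\beta)\le C^2$ is therefore the exact condition for confounding to explain them, uniformly over all structures.

**Remark 1 (A weak shared confounder).** Suppose that a further independent source $U_0$ reaches every outcome, and that $P(Z=1\mid U_0)$ satisfies the inequality in (1) with parameter $\Gamma_0$. Then
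$$
\kappa^Tb\le\bar C(\Gamma_0,p)(\kappa^T\Sigma\kappa)^{1/2}+\bar C(\Gamma,p)\,\sigma(\kappa,\Sigma).
$$
For the average of $K$ standardized outcomes, the second term is $O(\sqrt{r/K})$ even at $\Gamma=\infty$. With many outcomes, only the shared part of the confounding needs a bound on its strength.

## 4 Statistical Validity Under Structured Confounding

We take the $p_i$ as known. Any fixed function of $X$ may be subtracted from the responses beforehand. Let $C_I$ and $\bar C_I$ be the root mean squares of $C(\Gamma,p_i)$ and $\bar C(\Gamma,p_i)$ over the pairs. For a known constant $\nu$, put

$$
\hat\tau=\frac1I\sum_i(R_{i1}-R_{i0}),\qquad
\hat\Sigma=\frac1I\sum_i\{p_iR_{i1}R_{i1}^T+(1-p_i)R_{i0}R_{i0}^T\},
$$

$$
s_1=2\nu\sqrt{K/(\alpha I)},\qquad s_2=K\nu^2\sqrt{2/(\alpha I)},\qquad \hat\sigma(\kappa)=\sigma(\kappa,\hat\Sigma+s_2\mathrm{Id}).
$$

The test rejects $\mathbf H_0$ if, for some $\kappa$,

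$$
\kappa^T\hat\tau-s_1\|\kappa\|_2>\min\big\{\bar C_I\hat\sigma(\kappa),\ C_I\hat\sigma(\kappa)+5\bar C_I\nu\,\omega(\kappa)\big\}. \tag{4}
$$

**Theorem 2 (Type I Error Control).** *Suppose $\mathbf H_0$ holds and $E(R_k^4\mid X,Z)\le\nu^4$ for all $k$. With probability at least $1-\alpha$, test (4) does not reject at any $(\mathcal S,\Gamma)$ for which Assumption 1 holds.*

In structural models, signs give a simpler test with no moment condition. Let $\hat\theta_k=I^{-1}\sum_i\operatorname{sign}(R_{i1k}-R_{i0k})$, and put

$$
\theta=E\hat\theta,\qquad \theta_k^-=\big(|\hat\theta_k|-\sqrt{2\log(2K/\alpha)/I}\,\big)_+ .
$$

**Theorem 3 (Distribution-Free Sensitivity Analysis).** *Suppose $\mathbf H_0$ holds in a structural model.*

*(a) We have $\mathcal N(\theta)\le\bar C_I^2/3$. Hence rejecting when $\mathcal N(\theta^-)>\bar C_I^2/3$ has level $\alpha$, simultaneously over $(\mathcal S,\Gamma)$. With confidence $1-\alpha$, some source reaches at least $3\sum_k(\theta_k^-)^2/\bar C_I^2$ outcomes.*

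*(b) Let $O_k=\{k\}$ and $\eta_k=1$ for all $k$. For every $K$ and $\kappa$, the maximum of $\kappa^T\theta$ over such models is $I^{-1}\sum_i\mathcal B_{\Gamma,p_i}(\kappa^TV)$, where $V$ is uniform on $[-1,1]^K$. If all $p_i=1/2$, this equals $2\tanh\{(\log\Gamma)/4\}\,E|\kappa^TV|$.*

Part (a) needs only an upper bound on $\bar C_I$. One such bound is $(\Gamma-1)/(2\sqrt\Gamma)$, whatever the $p_i$. Another is $\max_i\{p_i(1-p_i)\}^{-1/2}$, whatever Γ.

## 5 Consistency and Optimality Under Structured Confounding

### 5.1 Effects That Confounding Can Imitate

Matching a few moments of the data does not rule out a cleverer test. The next result matches the whole distribution.

**Theorem 4 (Indistinguishability).** *Fix $p\in(0,1)$, $\Gamma\in(1,\infty]$ and $0<t<C(\Gamma,p)$.*

*(a) There are constants $M_1,M_2>0$, depending only on $(\Gamma,p,t)$, with the following property. Take any $K$, any structure $\mathcal S$, any $\Sigma\succ0$ and any $\tau\ne0$ with $\|\tau\|_{\mathcal S,\Sigma}\le t$. Put $d^2=\tau^T\Sigma^{-1}\tau$. Some structural model satisfies $\mathbf H_0$ and*
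$$
d_{TV}\{\operatorname{Law}(R\mid Z=z),\,N(z\tau,\Sigma)\}\le M_1e^{-M_2/d^2},\qquad z=0,1.
$$
*In this model, $E(R_k^4\mid Z)^{1/4}\le\Sigma_{kk}^{1/2}(3^{1/4}+M_1d)$.*

*(b) If $\|\tau\|_{\mathcal S,\Sigma}\le C(\infty,p)$, some model satisfying $\mathbf H_0$ and Assumption 1 with $\Gamma=\infty$ has $R\mid Z=z\sim N(z\tau,\Sigma)$ exactly.*

### 5.2 The Optimal Design Sensitivity

Consider a sequence of studies with $K\to\infty$, in which treatment has an effect and there is no hidden bias. The quantities $\mathcal S,\Sigma,\tau$ and $I$ may all vary with $K$.

**Assumption 2 (Favorable situation).** The constants $p\in(0,1)$, $\lambda_0>0$, $t\in(0,\infty)$ and $\nu>3^{1/4}$ are fixed, and:

1. All $p_i=p$. Each $R_{iz}$ has mean $z\tau$, covariance $\Sigma$, and coordinatewise fourth moments at most $\nu^4$.
2. $\Sigma_{kk}=1$, $\Sigma\succeq\lambda_0\mathrm{Id}$ and $\eta_k\ge\lambda_0$.
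3. $d^2=\tau^T\Sigma^{-1}\tau\to0$ and $\|\tau\|_{\mathcal S,\Sigma}\to t$.

The condition $d\to0$ describes a demanding setting. By Theorem 4(a), a shared confounder with $\eta_k=1$ and any fixed $\Gamma>1$ can then imitate a Gaussian effect.

Call the sequence *diffuse* if there are contrasts with $\sigma(\kappa,\Sigma)=1$, $\kappa^T\tau\to t$ and $\omega(\kappa)\to0$. The first two requirements can always be met. The third says that the evidence does not rest on a few outcomes or a few sources.

**Theorem 5 (Optimal Design Sensitivity).** *Suppose Assumption 2 holds, and fix $\Gamma\in[1,\infty]$.*

*(a) Let $I/K^2\to\infty$. The power of test (4) tends to one if $\bar C(\Gamma,p)<t$. For a diffuse sequence, it tends to one if $C(\Gamma,p)<t$.*

*(b) Let the responses be Gaussian, and let $C(\Gamma,p)>t$ and $d^2\log I\to0$. Any test that has level $\alpha$ over the structural null models with fourth moments at most $\nu^4$ has limiting power at most $\alpha$.*

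*For diffuse sequences and sample sizes meeting both conditions, the optimal design sensitivity is therefore the solution of*
$$
\boxed{\,C(\widetilde\Gamma,p)=\lim\|\tau\|_{\mathcal S,\Sigma}\,}. \tag{5}
$$
*If the right side exceeds $C(\infty,p)$, test (4) is consistent with no bound on confounding strength.*

The test is valid over the larger class in Assumption 1, while the converse uses only structural models. Equation (5) therefore holds for either null hypothesis. Without diffuseness, the optimum lies between the solutions of $\bar C=t$ and $C=t$.

For finite Γ, part (b) needs some restriction on $I$. A Gaussian shift has an unbounded likelihood ratio, so with enough data its far tails refute every finite Γ (compare Howard and Pimentel, 2021). At $\Gamma=\infty$, Theorem 4(b) removes the restriction for the null class of Assumption 1.

**Corollary 2 (Two Structures).**

*(a) For the Type-I structure $O_k=\{k\}$, every sequence satisfying Assumption 2 is diffuse, and*
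$$
\|\tau\|_{\mathcal S,\Sigma}^2=\min\Big\{\sum_k\tau_k^2/D_{kk}:\ D\text{ diagonal},\ 0\preceq D\preceq\Sigma,\ D_{kk}\le\eta_k\Big\}.
$$

*(b) Let $\mathcal S$ consist of all sets of $r$ outcomes, with $\eta_k=1$. Let $\tau=\tau_0\mathbf 1$, and let $\Sigma$ have unit variances and a fixed common correlation $\rho\in(0,1)$. Then*
$$
\|\tau\|_{\mathcal S,\Sigma}^2=K\tau_0^2\max\Big\{\frac{K-r}{r(1-\rho)(K-1)},\ \frac1{1+(K-1)\rho}\Big\}.
$$
*If $r/K\to0$ and $K\tau_0^2/\{r(1-\rho)\}\to t^2$, then $d^2\asymp r/K$ and the sequence is diffuse. At $p=1/2$, equation (5) gives*
$$
\widetilde\Gamma=\Big(\frac{1+t\sqrt{\pi/8}}{1-t\sqrt{\pi/8}}\Big)^2\quad\text{if }t^2<8/\pi,
$$
*and confounding of unlimited strength is refuted if $t^2>8/\pi$.*

The structure in (b) contains every structure whose sources each reach at most $r$ outcomes, so the analyst need not know which outcomes share a confounder. The range of sample sizes in Theorem 5 is nonempty whenever $r\log K=o(K)$.

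Positive correlation among outcomes *raises* the design sensitivity in (b). This reverses the pattern under a shared confounder (Rosenbaum, 2016; Frazier et al., 2026, Table 2). Variation common to all outcomes cannot come from narrow sources, so less variation is left for those sources to explain.

## 6 Numerical Illustrations

Table 1 evaluates the limiting formulas for the setting of Corollary 2(b).

**Table 1.** Limiting design sensitivities for $p=1/2$, $\tau_0=0.1$ and $\rho=0.5$.

| $K/r$ | 10 | 25 | 50 | 100 | 128 |
|---|---|---|---|---|---|
| Optimal, from $C=t$ | 3.2 | 6.7 | 19.0 | 275 | ∞ |
| Guaranteed by $\bar C=t$ | 2.5 | 4.4 | 9.0 | 34 | 81 |

Theorem 3(b) gives exact values for small $K$. Following Case 1 of Frazier et al. (2026), let each treated-minus-control difference be $N(0.25,1)$, so that $\theta_k=0.1974$. Take $p=1/2$. Table 2 reports the smallest Γ at which confounding can reproduce these sign imbalances. For each smaller Γ, the test based on $\sum_k\hat\theta_k$ and Hoeffding's inequality is consistent.

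**Table 2.** Exact design sensitivities for sign imbalances.

| $K$ | 1 | 2 | 4 | 6 | 10 | ≥ 35 |
|---|---|---|---|---|---|---|
| One shared source | 2.23 | 2.23 | 2.23 | 2.23 | 2.23 | 2.23 |
| One source per outcome | 2.23 | 3.39 | 6.08 | 10.05 | 26.4 | ∞ |

The last entry follows from Theorem 3(a). The conventional analysis of one outcome, which conditions on $U$, gives 1.49. The step from 1.49 to 2.23 comes from the sampling model. The difference between the two rows comes from structure alone.

## 7 Conclusion and Discussion

Confounding strength and confounding structure enter the optimal design sensitivity separately, through $C(\Gamma,p)$ and $\|\tau\|_{\mathcal S,\Sigma}$. An investigator can therefore report how broad a confounder would have to be, as well as how strong.

The results have three limitations. First, the gain rests on independence of the sources, which needs subject-matter support; Remark 1 quantifies one departure from it. Second, formula (5) is proved for diffuse sequences with small Mahalanobis effect, and optimality is shown against Gaussian alternatives. For general structures and fixed $K$, we only bracket the bias. Third, the margins in (4) are conservative and $\omega$ decays slowly, so the sign tests are the practical choice at moderate sample sizes.

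# Supplementary Materials

## A Supplementary Lemmas

**Lemma S1 (Strength constants).** *Let $(e_-,e_+)$ range over $0\le e_-\le p\le e_+\le1$, subject to $e_+(1-e_-)\le\Gamma e_-(1-e_+)$ when $\Gamma<\infty$. For a centered, continuously distributed $W$,*
$$
\mathcal B_{\Gamma,p}(W)=\max\frac{(e_+-e_-)E(W;W>w)}{p(1-p)},\qquad \bar C^2=\max\frac{(e_+-p)(p-e_-)}{p^2(1-p)^2},
$$
*where $P(W>w)=(p-e_-)/(e_+-e_-)$. The first maximum is attained by a function $e(W)$. The constant $C$ is continuous and strictly increasing in Γ. The formulas in (3) hold, and*
$$
\bar C\le\min\big[(\Gamma-1)/(2\sqrt\Gamma),\ \{p(1-p)\}^{-1/2}\big].
$$

*Proof.* Condition (1) says that $e$ lies in such an interval $[e_-,e_+]$. The variable $(e-e_-)/(e_+-e_-)$ lies in $[0,1]$ and has a fixed mean. By the Neyman–Pearson lemma, its covariance with $W$ is largest when it equals $1\{W>w\}$. Its variance is largest when it is binary. Both objectives are continuous on a compact set, so the maxima are attained.

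Multiplying $e-p$ by a factor near one multiplies $E(hG)$ by that factor. It also changes a finite odds ratio continuously and strictly monotonically, and shrinking makes an infinite odds ratio finite. This gives continuity and strict monotonicity of $C$.

An interval with odds ratio at most Γ has length at most $\tanh\{(\log\Gamma)/4\}$, with equality for the interval symmetric about $1/2$. At $p=1/2$ this gives the stated value of $\bar C$. For symmetric $W$ it gives $\mathcal B_{\Gamma,1/2}(W)=2\tanh\{(\log\Gamma)/4\}E|W|$. For $\Gamma=\infty$, take the interval $[0,1]$.

Finally, let $u$ be the odds ratio of $e_+$ to $p$, and $v$ that of $p$ to $e_-$, so that $uv\le\Gamma$. The expression for $\bar C^2$ becomes
$$
\frac{(u-1)(v-1)}{(1-p+pu)\{p+(1-p)v\}}.
$$
The denominator is concave in $p$, so it is at least $\min(u,v)$, which we may take to be $v$. The ratio is then at most $(\Gamma/v-1)(1-1/v)\le(\Gamma-1)^2/(4\Gamma)$. ∎

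**Lemma S2 (Structured covariances).**

*(i) Under Assumption 1, $\operatorname{Cov}(g)\in\mathcal D(\Sigma)$.*

*(ii) If $F_k$ is a square-integrable function of $U_{S_k}$ and $y$ is a packing, then $\operatorname{Var}(\sum_ky_kF_k)\le\sum_ky_k\operatorname{Var}(F_k)$.*

*(iii) For $\Sigma\succ0$, $\|\tau\|_{\mathcal S,\Sigma}=\max_{\kappa\neq0}\kappa^T\tau/\sigma(\kappa,\Sigma)$.*

*(iv) Suppose $aa^T\preceq D\in\mathcal D(\Sigma)$. There are independent standard Gaussian vectors $U_\ell$, a matrix $A$ and a unit vector $c$ such that $AA^T=D$, $Ac=a$, and $(AU)_k$ depends only on $U_{S_k}$.*

*Proof.* Let $\Delta_\ell F=E(F\mid U_1,\dots,U_\ell)-E(F\mid U_1,\dots,U_{\ell-1})$. By independence, $\Delta_\ell F=0$ if $F$ does not depend on $U_\ell$.

For (i), take $D_\ell=\operatorname{Cov}(\Delta_\ell g)$, as in Kela et al. (2020), and note that $\operatorname{Cov}(g)\preceq\Sigma$.

For (ii), Cauchy–Schwarz gives $(\sum_{k\in O_\ell}y_k\Delta_\ell F_k)^2\le\sum_ky_k(\Delta_\ell F_k)^2$. Take expectations and sum over $\ell$.

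For (iii), the set $\{\tau:\tau\tau^T\preceq D\text{ for some }D\in\mathcal D(\Sigma)\}$ is compact. It is convex because $\tau\mapsto\tau\tau^T$ is matrix convex and $\mathcal D(\Sigma)$ is convex. It is a union of ellipsoids, so its support function is $\sigma(\cdot,\Sigma)$. It is a neighborhood of zero because $\mathcal D(\Sigma)$ contains a positive multiple of the identity.

For (iv), take $A=(D_1^{1/2},\dots,D_L^{1/2})$. Since $aa^T\preceq AA^T$, we have $a=Ac$ for some $c$ with $\|c\|_2\le1$. Give $U_1$ one more coordinate, with a zero column in $A$, and use that coordinate to make $c$ a unit vector. ∎

The next lemma is a normal approximation for the dependence studied by Finner (1992) and Gavinsky et al. (2015). Every two summands may be dependent. The proof uses a Brownian embedding, in the tradition of Heyde and Brown (1970). Here $\mathcal W_2$ is the quadratic Wasserstein distance.

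**Lemma S3 (Normal approximation).** *Let $\xi_k$ be centered functions of $U_{S_k}$, and let $y$ be a packing. Put $W=\sum_ky_k\xi_k$, $v=\operatorname{Var}(W)$, and $m_j=\sum_ky_kE\xi_k^j$ for $j=2,4$. If $m_4<\infty$, then*
$$
\mathcal W_2(W,\sqrt v\,G)^4\le20\,m_2\sqrt{m_4}.
$$

*Proof.* Discard the indices with $y_k=0$.

*Step 1: embedding.* Realize $U_\ell$ as a measurable function of $B_\ell(1)$, for independent Brownian motions $B_1,\dots,B_L$. Itô's representation theorem, applied in the filtration of $B_{S_k}$, gives
$$
\xi_k=\sum_{\ell\in S_k}\int_0^1H_{k\ell}\,dB_\ell .
$$
Regard $H_k=(H_{k\ell})_\ell$ as a random element of the Hilbert space $L^2[0,1]^L$. It is a function of the paths $B_{S_k}$, and its components outside $S_k$ vanish. We have $E\|H_k\|^2=E\xi_k^2$.

Let $M$ be the martingale with terminal value $\xi_k$, so that $\langle M\rangle_1=\|H_k\|^2$. Itô's formula gives
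$$
E(M_1^2-\langle M\rangle_1)^2=4E\int_0^1M^2\,d\langle M\rangle=\tfrac23EM_1^4 .
$$
Hence $E\|H_k\|^4\le(1+\sqrt{2/3})^2E\xi_k^4\le4E\xi_k^4$.

Put $H=\sum_ky_kH_k$ and $Q=\|H\|^2$, so that $EQ=v$. By the Dambis–Dubins–Schwarz theorem (Revuz and Yor, 1999, Chapter V), $W=\widetilde B(Q)$ for a Brownian motion $\widetilde B$ for which $Q$ is a stopping time. Therefore
$$
\mathcal W_2(W,\sqrt v\,G)^2\le E\{\widetilde B(Q)-\widetilde B(v)\}^2=E|Q-v|\le\operatorname{Var}(Q)^{1/2}. \tag{S1}
$$

*Step 2: decomposing $Q$.* Write $F_T$, for $T\subseteq\{1,\dots,L\}$, for the orthogonal Hoeffding components of a function $F$ of $B_1,\dots,B_L$. For nonempty $T$, choose $\ell\in T$ and put $H'=\sum_{k\in O_\ell}y_kH_k$. Then
$$
Q=\|H-H'\|^2+2\langle H',H\rangle-\|H'\|^2 .
$$
The first term does not depend on $B_\ell$, so its $T$ component is zero. Thus
$$
Q_T=2\sum_{k\in O_\ell}y_k\langle H_k,H\rangle_T-\sum_{j,k\in O_\ell}y_jy_k\langle H_j,H_k\rangle_T .
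$$
The absolute values of the coefficients sum to at most 3. Apply Cauchy–Schwarz, extend the sums to all indices, take expectations and sum over $T$. This gives
$$
\operatorname{Var}(Q)\le6E\sum_ky_k\langle H_k,H\rangle^2+3E\sum_{j,k}y_jy_k\langle H_k,H_j\rangle^2 . \tag{S2}
$$

*Step 3: a Bessel-type inequality.* Put $Q_2=\sum_ky_k\|H_k\|^2$ and $Q_4=\sum_ky_k\|H_k\|^4$. For any $f\in L^2[0,1]^L$, two applications of Cauchy–Schwarz give
$$
\sum_ky_k\langle H_k,f\rangle^2\le\sum_\ell\|f_\ell\|^2\sum_{k\in O_\ell}y_k\|H_k\|^2\le Q_4^{1/2}\|f\|^2 .
$$
Cauchy–Schwarz within each component also gives $Q\le Q_2$. So (S2) is at most $9E(Q_4^{1/2}Q_2)$.

By Step 1, $EQ_4\le4m_4$. By Lemma S2(ii), applied to the Brownian paths, $EQ_2^2\le m_2^2+4m_4$. Hence
$$
\operatorname{Var}(Q)\le18\sqrt{m_4}\,(m_2^2+4m_4)^{1/2}.
$$
If $m_4\le m_2^2/25$, the result now follows from (S1). Otherwise, use $\mathcal W_2^4\le4v^2\le4m_2^2\le20m_2\sqrt{m_4}$, where $v\le m_2$ by Lemma S2(ii). ∎

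Write $\phi_\lambda$ for the $N(0,\lambda)$ density.

**Lemma S4 (Deconvolution).** *Let $h$ be a bounded function with $Eh(G)=0$ and $E\{Gh(G)\}=C$. Fix $0<\delta<C$ and $p\in(0,1)$. For $n>0$, put $\lambda=n+1$, $\mu_z=(z-p)\delta$, and*
$$
f_z=\phi_\lambda(\cdot-\mu_z),\qquad q=p\,\phi_n(\cdot-\mu_1)+(1-p)\,\phi_n(\cdot-\mu_0).
$$
*There is a constant $c_0>0$ such that, for all large $n$, some function $q_1$ satisfies*
$$
0\le q_1\le q,\qquad \|q_1*(\phi h)-(f_1-f_0)\|_1=O(e^{-c_0\lambda}).
$$
*All constants depend only on $(h,\delta,p)$.*

*Proof.* The function
$$
\Psi(w)=\frac{e^{i\mu_1w}-e^{i\mu_0w}}{E\{h(G)e^{iwG}\}}
$$
extends analytically to a neighborhood of zero, with $\Psi(0)=\beta:=\delta/C\in(0,1)$. Choose $\epsilon>0$ with $2\epsilon<\beta<1-3\epsilon$. Then choose $s>0$ so small that $e^{-s^2/8}>\beta+3\epsilon$, and that $\Psi$ is analytic with $|\Psi-\beta|\le\epsilon$ near the square $|\operatorname{Re}w|,|\operatorname{Im}w|\le s$. Define
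$$
\tilde q(x)=\frac1{2\pi}\int_{-s}^se^{-iwx-\lambda w^2/2}\,\Psi(w)\,dw .
$$
This function is real, because $\Psi(-w)=\overline{\Psi(w)}$ for real $w$. By Fourier inversion, $\tilde q*(\phi h)$ differs from $f_1-f_0$ only through the frequencies $|w|>s$. Hence
$$
\|\tilde q*(\phi h)-(f_1-f_0)\|_\infty=O(e^{-\lambda s^2/2}). \tag{S3}
$$

Move the path of integration to $\operatorname{Im}w=-y$, where $y=\operatorname{sign}(x)\min(|x|/\lambda,s/2)$. At $w=u-iy'$, the exponential factor has modulus $\exp(-y'x+\lambda y'^2/2-\lambda u^2/2)$. The two vertical sides therefore contribute $O(e^{-\lambda s^2/2})$.

If $|x|>s\lambda/2$, the horizontal side contributes $O(e^{-\lambda s^2/8})$. So $|\tilde q(x)|=O(e^{-\lambda s^2/8})$ in this range.

If $|x|\le s\lambda/2$, the horizontal side contributes
$$
\frac{e^{-x^2/(2\lambda)}}{2\pi}\int_{-s}^se^{-\lambda u^2/2}\,\Psi(u-ix/\lambda)\,du .
$$
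In this range $\phi_\lambda(x)\ge(2\pi\lambda)^{-1/2}e^{-\lambda s^2/8}$, so the vertical sides are negligible relative to $\phi_\lambda(x)$. For large $\lambda$ we obtain
$$
(\beta-2\epsilon)\phi_\lambda(x)\le\tilde q(x)\le(\beta+2\epsilon)\phi_\lambda(x).
$$
In the same range, Jensen's inequality and $p\mu_1+(1-p)\mu_0=0$ give
$$
\frac{q(x)}{\phi_\lambda(x)}\ge\exp\Big\{-\frac{x^2}{2n\lambda}-\frac{\delta^2}{8n}\Big\}\ge e^{-s^2/8}-o(1).
$$
Thus $q_1(x)=\tilde q(x)\,1\{|x|\le s\lambda/2\}$ satisfies $0\le q_1\le q$ for large $n$.

Since $\|q_1-\tilde q\|_\infty=O(e^{-\lambda s^2/8})$, (S3) shows that $q_1*(\phi h)-(f_1-f_0)$ is $O(e^{-\lambda s^2/8})$ uniformly. Its $L^1$ norm on $|x|\le s\lambda$ is therefore $O(\lambda e^{-\lambda s^2/8})$. On $|x|>s\lambda$, the function $|q_1*(\phi h)|$ has integral at most $\|h\|_\infty P(|G|>s\lambda/2)$. Each $f_z$ has mass at most $2\exp\{-(s\lambda-\delta)^2/(2\lambda)\}$ there. Take $c_0=s^2/9$. ∎

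## B Proofs of Main Theoretical Results

### B.1 Theorem 1 and Remark 1

Put $W=\kappa^Tg$ and $v=\operatorname{Var}(W)$. By (2), $\kappa^Tb=E(hW)$. By Lemma S2(i), $\sqrt v\le\sigma(\kappa,\Sigma)$. Cauchy–Schwarz gives (a).

For (b), couple $W$ optimally with $\sqrt v\,G$, taking $G$ conditionally independent of $U$ given $W$. Then
$$
E(hW)\le C\sqrt v+\bar C\,\mathcal W_2(W,\sqrt v\,G). \tag{S4}
$$
Apply Lemma S3 with $\xi_k=\kappa_kg_k/y_k$. Since $\|g_k\|_4\le\nu$, we have $m_2\le\nu^2\sum_k\kappa_k^2/y_k$ and $m_4\le\nu^4\sum_k\kappa_k^4/y_k^3$. Take the infimum over $y$ and use $20^{1/4}<2.2$.

For (c), the case $\Gamma=1$ is trivial. Otherwise choose $D\in\mathcal D(\Sigma)$ with $bb^T\preceq C^2D$, and apply Lemma S2(iv) to $a=b/C$. Put $r_C=AU+\varepsilon$, with $\varepsilon\sim N(0,\Sigma-D)$. Let the hidden propensity be $e^*(c^TU)$, where $e^*$ attains $C$. The bias is $E(hAU)=C\,Ac=b$.

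For Remark 1, write $g=g^{(0)}+g^{(1)}$ with $g^{(0)}=E(g\mid U_0)$. Placing $U_0$ first in the proof of Lemma S2(i) shows that $\operatorname{Cov}(g^{(1)})\in\mathcal D(\Sigma)$. Also $E(hg^{(0)})=E\{E(h\mid U_0)g^{(0)}\}$ and $\operatorname{Cov}(g^{(0)})\preceq\Sigma$. Apply Cauchy–Schwarz to each part. ∎

### B.2 Corollary 1

The two expressions for $\mathcal N$ agree by linear programming duality. Take an optimal packing $y$, and put $\xi_k=\beta_kg_k/(\eta_k\Sigma_{kk})^{1/2}$ and $W=\sum_ky_k\xi_k$. Then $E(hW)=\mathcal N(\beta)$ and $v\le m_2\le\mathcal N(\beta)$. Cauchy–Schwarz gives the first claim.

Under the moment condition, $m_4\le\nu^4\mathcal N(\beta)\max_k\beta_k^2$. By (S4) and Lemma S3,
$$
\mathcal N(\beta)\le C\,\mathcal N(\beta)^{1/2}+2.2\,\bar C\,\nu^{1/2}\,\mathcal N(\beta)^{3/8}\max_k|\beta_k|^{1/4}.
$$
If $\mathcal N(\beta)^{1/2}>C$, dividing by $\mathcal N(\beta)^{1/2}$ gives the second claim. Otherwise that claim is immediate.

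For attainment, take a feasible $x$ with $\sum_\ell x_\ell=C^2$, and scalar standard Gaussian sources. Put $c_\ell=\sqrt{x_\ell}/C$. Let $A_k=(\beta_k/C)\,c_{S_k}/\|c_{S_k}\|_2^2$, extended by zeros, with $A_k=0$ if $\beta_k=0$. Then $\|A_k\|_2\le1$. Let $r_{Ck}$ be $\sqrt{\eta_k}\,A_k^TU$ plus independent Gaussian noise that brings its variance to one. The propensity $e^*(c^TU)$ gives $b_k=\sqrt{\eta_k}\,\beta_k$. ∎

### B.3 Theorem 2

Under $\mathbf H_0$ we have $R=r_C$. Let $b_i$ and $\Sigma_i$ be the bias and covariance at $x_i$, and let $\bar\Sigma$ be the average of the $\Sigma_i$. Then $E\hat\tau=I^{-1}\sum_ib_i$ and $\bar\Sigma\preceq E\hat\Sigma$. Independence gives
$$
E\|\hat\tau-E\hat\tau\|_2^2\le2K\nu^2/I,\qquad E\|\hat\Sigma-E\hat\Sigma\|_F^2\le K^2\nu^4/I . \tag{S5}
$$
By Markov's inequality, with probability at least $1-\alpha$ we have both $\|\hat\tau-E\hat\tau\|_2\le s_1$ and $\bar\Sigma\preceq\hat\Sigma+s_2\mathrm{Id}$. This event does not involve $\mathcal S$, Γ or $\kappa$.

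An average of matrices $D^{(i)}\in\mathcal D(\Sigma_i)$ lies in $\mathcal D(\bar\Sigma)$, and $\mathcal D(\Sigma)$ increases with $\Sigma$. On the event above, it follows that $I^{-1}\sum_i\sigma^2(\kappa,\Sigma_i)\le\hat\sigma^2(\kappa)$.

Apply Theorem 1(a) and (b) at each $x_i$, where the centered $L^4$ norms are at most $2\nu$. Average over $i$ and use Cauchy–Schwarz. This bounds $\kappa^TE\hat\tau$ by the right side of (4), so (4) fails for every $\kappa$. ∎

### B.4 Theorem 3

Work at one value of $X$. Let $(U',r_C')$ be an independent copy of $(U,r_C)$, with corresponding variable $h'$. Put $\psi_k(r)=E\operatorname{sign}(r-r'_{Ck})$. By antisymmetry of the sign,
$$
\theta_k=E\big[\{1+(1-p)h\}(1-ph')\operatorname{sign}(r_{Ck}-r'_{Ck})\big]=E\{h\,\psi_k(r_{Ck})\}.
$$
Let $V_k^0$ be the randomized probability integral transform of $r_{Ck}$, rescaled to be uniform on $[-1,1]$. Then $E(V_k^0\mid r_{Ck},U)=\psi_k(r_{Ck})$. In a structural model, the law of $V_k^0$ given $U$ depends only on $U_{S_k}$. Hence $\theta_k=E(h\tilde g_k)$, where $\tilde g_k=E(V_k^0\mid U)$ is a centered function of $U_{S_k}$ with variance at most $1/3$.

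For (a), Lemma S2(ii) gives, for every packing $y$,
$$
\sum_ky_k\theta_k^2=E\Big(h\sum_ky_k\theta_k\tilde g_k\Big)\le\bar C\Big(\frac13\sum_ky_k\theta_k^2\Big)^{1/2}.
$$
Thus $\mathcal N(\theta)\le\bar C^2/3$. The function $\mathcal N$ is convex, so averaging over pairs gives the stated bound.

By Hoeffding's inequality, with probability at least $1-\alpha$ we have $\theta_k^-\le|\theta_k|$ for all $k$. On this event $\mathcal N(\theta^-)\le\mathcal N(\theta)$. The last claim follows from the packing $y_k=1/\max_\ell|O_\ell|$.

For (b), draw $V_1,\dots,V_K$ independently given $U$, each from the conditional law of $V_k^0$ given $U_k$. The $U_k$ are independent, so $V$ is uniform on $[-1,1]^K$. Also $\kappa^T\theta=E(h\,\kappa^TV)\le\mathcal B_{\Gamma,p}(\kappa^TV)$. Equality holds for $r_C=U=V$ with the propensity that attains the maximum in Lemma S1. This choice can be made at each $x_i$. The formula at $p=1/2$ was obtained in the proof of that lemma. ∎

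### B.5 Theorem 4

**Part (a).** Write $C=C(\Gamma,p)$. Let $e^*$ attain $C$, and let $h=(e^*-p)/\{p(1-p)\}$. Put
$$
\delta=(t+C)/2,\qquad \vartheta=(t/\delta)^2<1,\qquad a=\tau/\delta,\qquad n=(1-\vartheta)\delta^2/d^2 .
$$
Choose $D^0\in\mathcal D(\Sigma)$ with $\tau\tau^T\preceq t^2D^0$, and put $D=\vartheta D^0$. Then $aa^T\preceq D\in\mathcal D(\Sigma)$. Since $\tau\tau^T\preceq d^2\Sigma$, we also have
$$
\Sigma-D\succeq(1-\vartheta)\Sigma\succeq n\,aa^T .
$$
Take $U,A,c$ from Lemma S2(iv). Take $q,q_1,f_z$ from Lemma S4, and put $q_0=q-q_1$. If $n$ is too small for that lemma, use $q_1=0$; the total variation bound is then trivial once $M_1$ is large enough.

*Construction.* Let $G=c^TU$, and draw $Z$ with $P(Z=1\mid U)=e^*(G)$. The noise $\varepsilon=(U',(J,T),\zeta)$ is independent of $(U,Z)$ and has three independent parts:

- $U'$ is a copy of $U$.
- $(J,T)\in\{0,1\}\times\mathbb R$ has law $P(J=j,\,T\in dx)=q_j(x)\,dx$.
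- $\zeta\sim N(0,\ \Sigma-D-n\,aa^T)$.

Define
$$
r_T=r_C=p\tau+A\{JU+(1-J)U'\}+aT+\zeta .
$$
Outcome $k$ depends on $U$ only through $U_{S_k}$, and (1) holds.

*Reduction to one dimension.* Put $G'=c^TU'$. The components of $U$ and $U'$ orthogonal to $c$ are identically distributed and independent of $(G,G',J,T,Z)$. Hence
$$
r_C=p\tau+aY+\zeta',\qquad Y=JG+(1-J)G'+T,
$$
where $\zeta'\sim N(0,\Sigma-\lambda aa^T)$ is independent of $(G,G',J,T,Z)$ and $\lambda=n+1$. If $Y$ had density $f_z$ given $Z=z$, then $r_C$ would be exactly $N(z\tau,\Sigma)$.

Given $Z=z$, the variable $G$ has density $\phi\{1+(z-p)h\}$. The actual density of $Y$ is therefore
$$
q*\phi+(z-p)\,q_1*(\phi h).
$$
Also $q*\phi=pf_1+(1-p)f_0$, so that $f_z=q*\phi+(z-p)(f_1-f_0)$. By Lemma S4, the two densities differ by $O(e^{-c_0\lambda})$ in $L^1$. Since $\lambda>(1-\vartheta)\delta^2/d^2$, this is the required bound.

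*Remaining conditions.* The pooled density of $Y$ is exactly $pf_1+(1-p)f_0$, so $\operatorname{Var}(r_{Ck})\ge\Sigma_{kk}$. Since $g=P(J=1)AU$, we have $\operatorname{Var}(g_k)\le D_{kk}\le\eta_k\operatorname{Var}(r_{Ck})$. Thus Assumption 1 holds.

Finally, $T$ is distributed as an $N(0,n)$ variable plus an independent variable bounded by $\delta$. Given $Z$, the outcome $r_{Ck}$ is therefore the sum of a centered Gaussian variable of variance at most $\Sigma_{kk}$ and terms of $L^4$ norm $O(|\tau_k|)$. The moment bound follows from $|\tau_k|\le d\,\Sigma_{kk}^{1/2}$.

**Part (b).** We use two published results.

- Hargé (2004): if a random vector $\xi$ has a log-concave density with respect to the standard Gaussian law, then $\xi-E\xi$ is dominated in convex order by a standard Gaussian vector.
- Strassen (1965): if $\xi$ is dominated in convex order by $\xi'$, they can be coupled so that $E(\xi'\mid\xi)=\xi$.

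Put $\delta=C(\infty,p)$, and apply Lemma S2(iv) to $a=\tau/\delta$. Let $Z=1\{c^TU>\Phi^{-1}(1-p)\}$. By (3), $E(U\mid Z=z)=(z-p)\delta c$.

Given $Z=z$, the vector $U$ is a Gaussian vector restricted to a half-space. By Hargé's theorem, $p\tau+AU$ is then dominated in convex order by $N(z\tau,D)$, and hence by $N(z\tau,\Sigma)$. Within each arm, generate $r_T=r_C$ from $p\tau+AU$ using Strassen's coupling.

Because $Z$ is a function of $U$, condition (1) holds with $\Gamma=\infty$. Moreover $E(r_C\mid U)=p\tau+AU$, and $D_{kk}\le\eta_k\Sigma_{kk}\le\eta_k\operatorname{Var}(r_{Ck})$. So Assumption 1 holds, and each arm has the required law. ∎

### B.6 Theorem 5

For (a), choose $\kappa$ with $\sigma(\kappa,\Sigma)=1$ and $\kappa^T\tau\to t$. This is possible by Lemma S2(iii). In the diffuse case, also require $\omega(\kappa)\to0$. Since $\lambda_0\mathrm{Id}\in\mathcal D(\Sigma)$, we have $\|\kappa\|_2\le\lambda_0^{-1/2}$.

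The bounds (S5) hold under the alternative as well, and $s_1,s_2\to0$. The left side of (4) therefore tends to $t$ in probability. Also
$$
E\hat\Sigma=\Sigma+p\tau\tau^T\preceq(1+pd^2)\Sigma .
$$
Together with $\Sigma\succeq\lambda_0\mathrm{Id}$, this gives $\hat\Sigma+s_2\mathrm{Id}\preceq\{1+o_P(1)\}\Sigma$, and hence $\hat\sigma(\kappa)\le1+o_P(1)$. The right side of (4) is thus at most $\bar C+o_P(1)$. In the diffuse case it is at most $C+o_P(1)$. This proves (a).

For (b), choose $t'\in(t,C(\Gamma,p))$. Eventually $\|\tau\|_{\mathcal S,\Sigma}\le t'$, so Theorem 4(a) applies with $t'$. Use the resulting null model at every $x_i$. Its fourth moments are eventually at most $\nu^4$, because $d\to0$ and $\nu>3^{1/4}$.

The laws of the $2I$ responses under this null and under the alternative are within $2IM_1e^{-M_2/d^2}$ in total variation. This tends to zero because $d^2\log I\to0$. Any level-$\alpha$ test therefore has power at most $\alpha+o(1)$.

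Equation (5) follows because $C$ is continuous and strictly increasing in Γ. ∎

### B.7 Corollary 2

For (a), the set $\mathcal D(\Sigma)$ consists of diagonal matrices. For such $D$, the condition $\tau\tau^T\preceq sD$ means $\sum_k\tau_k^2/D_{kk}\le s$, with the convention $0/0=0$. This gives the formula.

Take an optimal $\kappa$ with $\sigma(\kappa,\Sigma)=1$, so that $\|\kappa\|_2^2\le1/\lambda_0$. Set to zero its entries with $|\kappa_k|>\sqrt d$. This cannot increase $\sigma$. Since $|\tau_k|\le d$, it changes $\kappa^T\tau$ by at most $\sqrt d/\lambda_0$. With the packing $y=\mathbf 1$, the new contrast has $\omega=O(d^{1/8})$. By duality its $\sigma$ tends to one, so rescaling it proves diffuseness.

For (b), averaging $\kappa$ over permutations preserves $\kappa^T\tau$ and does not increase $\sigma$. Hence $\|\tau\|_{\mathcal S,\Sigma}^2=K\tau_0^2/v$, where $v=\max_{D\in\mathcal D(\Sigma)}\mathbf 1^TD\mathbf 1/K$. The case $r=K$ is immediate, so let $r<K$.

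Each $D_\ell$ is supported on $r$ coordinates, so a maximizer $D$ satisfies $Kv\le r\operatorname{tr}D$. Applying $D\preceq\Sigma$ on $\mathbf 1^\perp$ and along $\mathbf 1$ gives
$$
\operatorname{tr}D-v\le(1-\rho)(K-1),\qquad v\le1+(K-1)\rho .
$$
Therefore
$$
v\le\min\Big\{\frac{r(1-\rho)(K-1)}{K-r},\ 1+(K-1)\rho\Big\}.
$$
The average of $\mathbf 1_O\mathbf 1_O^T$ over all sets $O$ of size $r$ has eigenvalue $r^2/K$ along $\mathbf 1$, and eigenvalue $r(K-r)/\{K(K-1)\}$ on $\mathbf 1^\perp$. Its largest multiple dominated by $\Sigma$ attains the bound on $v$.

If $r/K\to0$, then $v\sim r(1-\rho)$ and $d^2=K\tau_0^2/\{1+(K-1)\rho\}\asymp r/K$. Moreover $\omega(\mathbf 1)/\sigma(\mathbf 1,\Sigma)=O\{(r/K)^{1/8}\}$, so the sequence is diffuse. Solving (5) with (3) gives $\widetilde\Gamma$. ∎
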